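\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{The sharp syzygy theorem for pure Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_d^2$ be the Drury--Arveson module over the polynomial ring in $d\geq2$ variables. Dilation theory resolves a pure contractive Hilbert module $\s H$ by multiples of $H_d^2$, but these resolutions do not terminate unless $\s H$ is free. We prove that, if the maps are only required to be bounded, there is always an exact sequence
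\[
0\longrightarrow H_d^2\otimes\s C_k\longrightarrow\cdots\longrightarrow H_d^2\otimes\s C_0\longrightarrow\s H\longrightarrow0,
\qquad k=\lceil 3d/2\rceil .
\]
We also prove that, for every $d\geq 2$, this length cannot be reduced. Thus the number $d$ in Hilbert's syzygy theorem is replaced by $\lceil3d/2\rceil$ in multivariable operator theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\s A_d=\C[\zeta_1,\ldots,\zeta_d]$. A Hilbert module over $\s A_d$ is {\it contractive} if the operators $T_j$ by which the variables act satisfy $\sum T_jT_j^*\leq1$. The basic example is the space $\s F=H_d^2$ with reproducing kernel $(1-\ip{\zeta}{\eta})^{-1}$ on the unit ball of $\C^d$. The modules $\s F\otimes\s C$, with $\s C$ a Hilbert space of any dimension, are called {\it free}, and their quotients by closed submodules are called {\it pure}. By \cite{arv3,mv}, a contractive module is pure exactly when the iterates of $X\mapsto\sum T_jXT_j^*$, applied to $1$, tend strongly to $0$. In particular, closed submodules of pure modules are pure.

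\begin{mydef}
A free resolution of $\s H$ is an exact sequence of bounded module homomorphisms
\begin{equation}\label{res}
\begin{CD}
\cdots @>\Phi_2>> \s F\otimes\s C_1 @>\Phi_1>> \s F\otimes\s C_0 @>\Phi_0>> \s H @>>> 0.
\end{CD}
\end{equation}
It has length $k$ if $\s C_i=0$ for $i>k$.
\end{mydef}

Every pure module has a free resolution by partial isometries. Greene \cite{greene} showed that its localization at a point $\lambda$ of the ball has the homology of the Koszul complex of a M\"obius transform of $\s H$. The localized complex is therefore exact in degrees above $d$, as Hilbert's syzygy theorem would suggest.

The global situation is different. Arveson \cite{arvcurv} observed that the analogue of Hilbert's theorem fails for partially isometric resolutions. Douglas, Foias and Sarkar \cite{dfs} proved that for $d\geq2$ such a resolution is finite only when $\s H$ is free. Finite resolutions were obtained by Arveson \cite{arvcover}, and then by Eschmeier \cite{esch}, for finitely generated graded modules, with exactness weakened to density of each range in the next kernel; see also \cite{dm}. These results leave open whether a pure module has an exact free resolution of finite length, and how long it must be. We settle both questions.

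\begin{thm}\label{main}
Let $d\geq2$. Every pure contractive $\s A_d$-module has a free resolution of length $\lceil3d/2\rceil$. There is a countable direct sum of finite dimensional pure contractive modules that has no shorter free resolution.
\end{thm}

For $d=1$ the optimal length is $1$, by the Beurling--Lax--Halmos theorem. For $d=2,3,4,5$ it is $3,5,6,8$. Since any two free resolutions are homotopy equivalent, the theorem also gives a global form of the vanishing that follows from Greene's theorem.

\begin{cor}
For any free resolution \eqref{res} and any $k>\lceil3d/2\rceil$, there are multipliers $\Psi_k,\Psi_{k-1}$ with $\Phi_{k+1}\Psi_k+\Psi_{k-1}\Phi_k=1$. In particular, the localized complexes are split in degree $k$ by bounded holomorphic functions of $\lambda$.
\end{cor}

In Section~\ref{sproj} we reduce the problem to an estimate for pairs of finite dimensional modules. Section~\ref{ssiegel} sets up weighted Koszul complexes on the Siegel half-space. In Section~\ref{sres} we use them to build a projective resolution of length $2d$. Section~\ref{svan} contains the main estimate, which will show that this resolution splits above degree $\lceil3d/2\rceil$. In Section~\ref{slen} we finish the proof and construct the extremal modules.

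\section{Projective modules and regular inverses}\label{sproj}

From now on, a {\it module} is a Hilbert module that is pure and contractive for some equivalent Hilbert norm, and all homomorphisms are bounded. We use the commutant lifting theorem \cite{btv} in this form: if $\pi:\s F\otimes\s C'\to\s H$ is a coisometric homomorphism, then every homomorphism $X:\s F\otimes\s C\to\s H$ equals $\pi\Phi$ for a multiplier $\Phi$ with $\|\Phi\|=\|X\|$.

With the open mapping theorem, this shows that maps from a free module lift through all surjections of modules. The same then holds for retracts of free modules, which we call {\it projective}. As usual, any two projective resolutions of $\s H$ are homotopy equivalent. Let $\pd\s H$ be the least length of a projective resolution. If $\s P$ is a retract of $\s F\otimes\s C$, then Eilenberg's trick gives $\s P\oplus(\s F\otimes\s C\otimes\ell^2)\cong\s F\otimes\s C\otimes\ell^2$. Hence a projective resolution of length $k\geq1$ can be turned into a free one of the same length.

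A multiplier $\Phi:\s F\otimes\s C\to\s F\otimes\s C'$ induces a map $\Phi_{\s K}:\s K\otimes\s C\to\s K\otimes\s C'$ for each pure contractive $\s K$, with $\|\Phi_{\s K}\|\leq\|\Phi\|$. On the joint eigenspace of $\s K$ at $\lambda$ it is $1\otimes\Phi(\lambda)$. We call this {\it evaluation at $\s K$}. By evaluating idempotents, it extends to projective modules and the maps between them.

\begin{mydef}
A pure contractive module is elementary if it is finite dimensional and is spanned by joint eigenvectors, with eigenvalues in the open ball.
\end{mydef}

A multiplier $\Psi$ with $\Phi\Psi\Phi=\Phi$ is called a {\it regular inverse} of $\Phi$ \cite{dfs}. The following criterion is proved by duality, in the manner of Sarason \cite{sar}.

\begin{thm}\label{reg}
Suppose that, for every elementary $\s K$, each $\xi\in\ran\Phi_{\s K}$ has a preimage of norm at most $C\|\xi\|$. Then $\Phi$ has a regular inverse of norm at most $C$.
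\end{thm}

\begin{proof}
The set $\{\Phi\Psi\Phi:\|\Psi\|\leq C\}$ is convex, and is compact for pointwise weak operator convergence. Let $\ell(\Theta)=\sum_i\ip{\Theta(\lambda_i)\alpha_i}{\beta_i}$ be a finite sum, and put $\ell'(\Psi)=\ell(\Phi\Psi\Phi)$. By separation, it suffices to prove that $|\ell(\Phi)|\leq C\|\ell'\|$.

Let $\s K_0$ be the quotient of $\s F$ spanned by the kernel functions at the $\lambda_i$. Commutant lifting gives $|\ell'(\Psi)|\leq\|\ell'\|\|\Psi_{\s K_0}\|$. Only finite dimensional coefficient spaces are involved, so the Hahn--Banach theorem and trace duality give
\[
\ell'(\Psi)=\ip{\Psi_{\s K}\xi}{\eta},\qquad \|\xi\|\|\eta\|\leq\|\ell'\|,
\]
with $\s K$ a finite multiple of $\s K_0$. Pass to the submodule generated by the $\s K$-components of $\xi$. Then divide by the largest submodule orthogonal to the components of $\eta$. The new $\s K$ is elementary, and at each eigenvalue $\lambda$ the components of $\xi$ span the eigenspace while those of $\eta$ span its dual.

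The part of $\ell'$ at $\lambda$ is a tensor with one leg in $\ran\Phi(\lambda)$ and the other in $\ran\Phi(\lambda)^*$. The spanning property therefore forces $\xi=\Phi_{\s K}\xi'$ and $\eta=\Phi_{\s K}^*\eta'$. We may take $\|\xi'\|\leq C\|\xi\|$. Choose a polynomial $\Psi$ such that, at each $\lambda_i$, the equation $\Phi\Psi\Phi=\Phi$ holds on $\alpha_i$ and on the components of $\xi'$. Then
\[
\ell(\Phi)=\ell'(\Psi)=\ip{(\Phi\Psi\Phi)_{\s K}\xi'}{\eta'}=\ip{\xi'}{\eta},
\]
which has modulus at most $C\|\ell'\|$.
\end{proof}

If the $k$th map of a projective resolution of $\s H$ has a regular inverse, then its cokernel is projective, and so $\pd\s H<k$.

\begin{cor}\label{univ}
Let $\s U$ be the direct sum of all elementary modules, one from each unitary equivalence class. Then $\pd\s H\leq\pd\s U$ for every module $\s H$.
\end{cor}

\begin{proof}
Let $\s F\otimes\s C_\bullet$ and $\s F\otimes\s C'_\bullet$ resolve $\s H$ and $\s U$, with $\s C'_k=0$. The total complex of $\s F\otimes\s C_\bullet\otimes\s C'_\bullet$ maps to $\s U\otimes\s C_\bullet$ and to $\s H\otimes\s C'_\bullet$. Both maps induce bijections on homology. By the open mapping theorem these bijections are homeomorphisms for the quotient topologies. The homology of $\s H\otimes\s C'_\bullet$ in degree $k-1$ is Hausdorff, so $(\Phi_k)_{\s U}$ has closed range. Now apply Theorem~\ref{reg}.
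\end{proof}

We say that a complex of Hilbert spaces with differential $\delta$ is {\it strictly exact in degree $k$} if every $u$ of degree $k$ can be written as
\[
u=\delta v+u',\qquad\|u'\|\leq C\|\delta u\|.
\]
If a subcomplex and the corresponding quotient have this property, then so does the complex: decompose in the quotient, lift, and decompose the remainder in the subcomplex.

Below, the constants implied by $\lesssim$ depend on $d$ and on numerical parameters, but never on the elementary modules involved.

\section{Koszul complexes on the Siegel half-space}\label{ssiegel}

Put $n=d-1$. The Cayley transform $z_0=(\zeta_1-1)/(2\zeta_1+2)$, $z_i=\zeta_{i+1}/(\zeta_1+1)$ maps the ball onto the convex domain
\[
U=\{z:\rho(z,z)>0\},\qquad \rho(z,w)=-z_0-\bar w_0-\sum_{i=1}^nz_i\bar w_i .
\]
In sums over coordinates, $i$ runs over $1,\ldots,n$ and $j$ over $0,\ldots,n$.

For $\mu>0$, let $H_\mu$ be the space with reproducing kernel $\kappa_\mu=\Gamma(\mu)\rho^{-\mu}=\int_0^\infty t^{\mu-1}e^{-t\rho}\,dt$. We call $\mu$ its {\it weight}. Then $H_1\cong\s F$. As in \cite{amps,acmps}, the elements of $H_\mu$ are the Laplace transforms
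\[
u(z)=\int_0^\infty e^{tz_0}u_t(z_1,\ldots,z_n)\,dt,\qquad \|u\|_\mu^2=\int_0^\infty\|u_t\|^2\,t^{1-\mu}dt,
\]
where $u_t$ lies in the Fock space with kernel $\exp(t\sum z_i\bar w_i)$. Thus $\partial_0=t$, $z_0=-\partial/\partial t$ and $z_i^*=t^{-1}\partial_i$. The map $t^{a/2}:H_\mu\to H_{\mu+a}$ is unitary.

The {\it core} consists of those $u$ for which $u_t$ is a polynomial with coefficients in $C_c^\infty(0,\infty)$. We use the same term for functions of two points of $U$. On the core, differentiation and integration by parts give, for any real $\mu$,
\begin{equation}\label{ccr}
\begin{gathered}
{}[z_i^*,z_k]=\delta_{ik}/t\quad(k\geq1),\qquad [z_i^*,z_0]=-z_i^*/t,\\
z_0+z_0^*+\sum z_iz_i^*=-(\mu-1)/t .
\end{gathered}
\end{equation}

Let $\s H$ be elementary, and let $x=(x_0,\ldots,x_n)$ be the Cayley transform of its tuple. Contractivity means that
\[
\Delta_x^2:=-x_0-x_0^*-\sum x_ix_i^*\geq0 .
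\]
We also allow $\s H=H_\kappa$ with $\kappa\geq1$. In that case $x$ is a second point of $U$, its Laplace variable is $\tau$, and $\Delta_x^2=(\kappa-1)/\tau$. On $H_\mu\otimes\s H$ put
\[
E_x=\sum(z_j-x_j)\partial_j,\qquad A_i=t^{1/2}(z_i-x_i).
\]
For a second elementary module $\s K$ with tuple $y$, define $E_y$ and $B_i$ likewise. We write $A^*$ for the column $(A_i^*)$. Direct computation gives
\begin{equation}\label{comm}
\begin{gathered}
{}[E_x,t]=-t,\quad [E_x,z_i^*]=0,\quad [E_x,A_i]=\tfrac12A_i,\quad [E_x,B_i^*]=-\tfrac12B_i^*,\\
[E_x,B_i]=A_i-\tfrac12B_i,\quad [B_i^*,A_k]=\delta_{ik},\quad [E_x,E_y]=E_x-E_y,
\end{gathered}
\end{equation}
and the same relations hold with $x$ and $y$ interchanged.

For $\nu>0$, the operator $E_x+\nu$ is bijective on holomorphic functions. Its inverse is
\[
G_\nu=\int_0^1s^{\nu-1}\Gamma_s\,ds,\qquad (\Gamma_su)(z)=u(x+s(z-x)).
\]
In $H_\mu\otimes\s H$ we give $E_x$ its maximal domain.

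\begin{claim}\label{euler}
The core is a core for $E_x$. If $\s H$ is elementary, it is also a core for $E_x^*$. On the core,
\begin{equation}\label{energy}
2\re\ip{E_xu}{u}=-\mu\|u\|^2+\|A^*u\|^2+\|t^{1/2}\Delta_xu\|^2 .
\end{equation}
For $\nu>\mu/2$ we have $\|G_\nu\|\leq(\nu-\mu/2)^{-1}$, and the operators $G_\nu A_i$, $A_iG_\nu$, $A_i^*G_\nu$ and $A_i^*G_\nu A_k$ are bounded, uniformly in $\s H$. The norms of the first two are $O(\nu^{-1/2})$ as $\nu\to\infty$.
\end{claim}

\begin{proof}
Write $E_x=\bigl(z_0-x_0+\sum(z_i-x_i)z_i^*\bigr)t$, and apply \eqref{ccr} to $tu$ in weight $\mu+1$. This gives \eqref{energy}. The maps $\Gamma_s$ preserve the core, so \eqref{energy} gives $\|\Gamma_s\|\leq s^{-\mu/2}$. The core is thus a core for the generator of this semigroup. The generator has the maximal domain, because $E_x+\nu$ is injective on holomorphic functions. Cutoffs in $\log t$ show that this maximal domain is also the one defined by testing against the core, which gives the statement about $E_x^*$.

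If $(E_x+\nu)u=f_0+\sum A_if_i$, then
\[
(2\nu-\mu)\|u\|^2+\|A^*u\|^2\leq2\|f_0\|\|u\|+2\bigl(\textstyle\sum\|f_i\|^2\bigr)^{1/2}\|A^*u\|.
\]
This gives all the bounds except the one for $A_iG_\nu$. For large $\nu$ we have $A_iG_\nu=G_{\nu-1/2}A_i$, and the resolvent identity handles the other $\nu$.
\end{proof}

We shall use commutation relations such as \eqref{comm} with resolvents in place of $E_x$, $E_y$ and their adjoints. This is justified by the claim, or by commuting with $\Gamma_s$ on the core.

Next we introduce forms. Let $e_j=\dd z_j$, and let $\iota_j$ be the dual contractions. Put
\[
\delta_x=\sum(z_j-x_j)\iota_j,\qquad \dd=\sum e_j\partial_j=t\hat e_0,\qquad \hat e_0=e_0+\sum z_i^*e_i .
\]
Cartan's formula says that $\delta_x\dd+\dd\delta_x=E_x+p$ on $p$-forms. We expand forms in the {\it frame} $\hat e_0,e_1,\ldots,e_n$. Let $\Pi^s_p$ be the Hilbert space of $p$-forms in which the coefficient of each monomial in the frame has weight
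\[
s+\#\{\text{factors }e_i\}+2\,\#\{\text{factors }\hat e_0\}.
\]
We identify $\bigwedge^p\C^n$ with the span of the monomials in $e_1,\ldots,e_n$. If $s+p>1$, the elements of $\Pi_p^s$ are uniquely of the form $a+\dd b$, with $a\in H_{s+p}\otimes\bigwedge^p\C^n$ and $b\in H_{s+p-1}\otimes\bigwedge^{p-1}\C^n$, and this decomposition is isometric.

Take a second set $e_j'$ of generators, anticommuting with the first, with $\iota_j'$ and $\hat e_0'$ defined as before. Let $\Pi_{p,q}$ be the space of forms of bidegree $(p,q)$ defined by the same rule, with $s=-1$ and with the factors of both sets counted. We use it only when $p+q\geq2$, so all weights are at least $1$. Its norm is written $\|\cdot\|$. On $\s H\otimes\Pi_{p,q}\otimes\s K$ put
\begin{gather*}
\delta_1=\sum(z_j-x_j)\iota_j,\quad \delta_2=\sum(z_j-y_j)\iota_j',\quad \delta=\delta_1+\delta_2,\\
\delta_{12}=\sum(z_j-x_j)\iota_j',\quad \delta_{21}=\sum(z_j-y_j)\iota_j,\\
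\dd_1=t\hat e_0,\qquad \dd_2=t\hat e_0'.
\end{gather*}

The passage from coordinates to the frame is the operator $\exp(-\sum z_i^*N_i)$, where $N_i=e_i\iota_0+e_i'\iota_0'$. So $E_x$ and $E_y$ act on each frame coefficient separately, and $\dd_1,\dd_2$ are bounded. By \eqref{ccr}, the operator $\delta_1$ acts on frame coefficients as
\begin{equation}\label{frame}
\sum t^{-1/2}A_i\iota_i+t^{-1}(E_x+1)\iota_0-t^{-1}\sum N_i\iota_i .
\end{equation}
The last sum is bounded, since $N_i\iota_i$ lowers the weight by $2$. The other three contractions have analogous formulas. Claim~\ref{euler} now gives
\begin{equation}\label{dom}
\begin{aligned}
\|\delta_1u\|+\|\delta_{12}u\|&\lesssim\|u\|+\|E_xu\|,\\
\|\delta_2u\|+\|\delta_{21}u\|&\lesssim\|u\|+\|E_yu\|.
\end{aligned}
\end{equation}

We need three more norms:
\[
\|u\|_W=\|u\|+\|\delta_2u\|,\qquad\|u\|_{\s G}=\|u\|_W+\|\delta_1u\|_W,\qquad \|u\|_{(r)}=\sum_{k\leq r}\|E_y^ku\| .
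\]
Each is equivalent to a Hilbert norm.

\begin{claim}\label{smooth}
Let $\epsilon$ be $\sum e_j\iota_j$ or $\sum e_j(\iota_j+\iota_j')$, and let $G=(E_x+\epsilon+\nu)^{-1}$ with $\nu$ large. Then $G$, $\dd_1G$, $\delta_1G$ and $\delta_1\dd_1G$ are bounded for $\|\cdot\|_W$, whenever source and target have total degree at least $3$.

For elementary $\s H$ and $\s K$ and each $r\geq2$, there are operators $S,\sigma$ on forms such that
\[
\delta S=S\delta,\qquad 1-S=\delta\sigma+\sigma\delta,\qquad \|Su\|_{(r)}+\|\delta_1Su\|_{(r)}\lesssim\|u\|
\]
in total degrees at least $3$. The operator $\sigma$ is bounded for $\|\cdot\|$, and in total degrees at least $4$ it is bounded for $\|\cdot\|_{\s G}$.
\end{claim}

\begin{proof}
The constant matrix $\epsilon$ commutes with $E_x$, with $\delta_2$ and with the change of frame. Since $[E_x,\delta_2]=\delta_{12}$, we have $\delta_2G=G(\delta_2+\delta_{12}G)$. So $v=Gu$ satisfies
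\[
\|v\|_W+\|E_xv\|+\|E_x\delta_2v\|\lesssim\|u\|_W .
\]
The same estimate holds for $v=\dd_1Gu$, because $[E_x,\dd_1]=-\dd_1$ and $\delta_2\dd_1+\dd_1\delta_2=\sum e_j\iota_j'$. By \eqref{dom}, the left side dominates $\|\delta_1v\|_W$. This proves the first part.

For the second choice of $\epsilon$ we have $E_x+\epsilon=\delta\dd_1+\dd_1\delta$. Thus $S_1=\nu G$ commutes with $\delta$, and $\sigma_1=\dd_1G$ is a homotopy from $S_1$ to $1$. Both are bounded for $\|\cdot\|_{\s G}$. Define $S_2,\sigma_2$ symmetrically, and put
\[
S=S_2^{r+1}S_1,\qquad\sigma=\sigma_1+(1+S_2+\cdots+S_2^r)\sigma_2S_1 .
\]
For a polynomial or a resolvent $g$ we have $(E_x-E_y)g(E_y)=g(E_y+1)(E_x-E_y)$. Hence $E_y^kS$ and $E_xE_y^kS$ are bounded for $k\leq r$. Finally, $g(E_y)\delta_1=\delta_1g(E_y)+\delta_{21}(g(E_y+1)-g(E_y))$, so \eqref{dom} gives the bound for $\delta_1S$.
\end{proof}

\section{A projective resolution of the fourth syzygy}\label{sres}

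The first two steps of a resolution involve defect operators, but the second syzygy is an exact functor. This is an analytic counterpart of the relation modules of Gruenberg \cite{gru}.

Let $\s N$ be elementary, or a module of vector valued holomorphic functions on $U$ with continuous point evaluations. Denote its coordinate action by $z$. Let $\Omega\s N$ be the space of holomorphic $\s N$-valued $1$-forms $\omega=\sum\omega_j(x)\,\dd x_j$ on $U$ such that
\[
\sum(z_j-x_j)\omega_j=0,\qquad \dd\omega=\dd a\ \text{ for some }a\in H_1\otimes\C^n\otimes\s N .
\]
The first equation is read after a point evaluation on $\s N$. The form $a$ is unique, and we put $\|\omega\|=\|a\|$. The algebra acts by multiplication by functions of $x$.

\begin{thm}\label{omega}
The map $\omega\mapsto a$ is a bijection onto $H_1\otimes\C^n\otimes\s N$, so that $\Omega$ is an exact functor. There is an exact sequence
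\[
0\longrightarrow\Omega\s N\longrightarrow\s F\otimes\s D\longrightarrow\s F\otimes\s D_*\longrightarrow\s N\longrightarrow0 .
\]
\end{thm}

\begin{proof}
We work on the ball, with a contractive norm on $\s N$. Let $T$ be the row operator of $\s N$, let $D=(1-T^*T)^{1/2}$ and $D_*=(1-TT^*)^{1/2}$, and let $\s D,\s D_*$ be the closures of their ranges. The characteristic function $\theta(\zeta)=-T+D_*(1-\zeta T^*)^{-1}\zeta D$ is a partially isometric multiplier from $\s F\otimes\s D$ to $\s F\otimes\s D_*$, and its cokernel is $\s N$ \cite{bes}.

Given $f$, let $\omega=(1-T^*\zeta)^{-1}Df$. The unitary $\left(\begin{smallmatrix}T^*&D\\D_*&-T\end{smallmatrix}\right)$ sends $(\zeta\omega,f)$ to $(\omega,\theta f)$. Therefore $\ker\theta$ is identified, by $f=D\omega$, with the space of holomorphic $1$-forms $\omega$ such that $\zeta\omega=T\omega$ and $D\omega\in\s F\otimes\s D$. The homogeneous parts of such a form satisfy $T\omega_k=\zeta\omega_{k-1}$, whence
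\[
\sum_{k\leq m}\|D\omega_k\|^2=\sum_{k\leq m}\bigl(\|\omega_k\|^2-\|\zeta\omega_k\|^2\bigr)+\|\zeta\omega_m\|^2 .
\]
The row $\zeta$ is a partial isometry whose initial space consists of the closed forms. Let $Z=\dd(\s F\otimes\C^d)$ have the quotient norm. Then $\|\dd\omega\|_{Z\otimes\s N}\leq\|D\omega\|$, with equality for polynomials.

By Cartan's formula, every closed polynomial $2$-form is $\dd\omega$ for a polynomial $\omega$ with $\zeta\omega=T\omega$. The same formula, after a point evaluation on $\s N$, shows that $\zeta\omega=T\omega$ and $\dd\omega=0$ imply $\omega=0$. Hence $\dd:\ker\theta\to Z\otimes\s N$ is unitary.

It remains to change coordinates. The condition $\zeta\omega=T\omega$ is preserved because the Cayley transform preserves complex lines. Let $\bar\dd$ act in the second variable of a kernel. For any $\rho$,
\[
\dd\bar\dd(-\rho^{-1}\dd\bar\dd\rho)=(\dd\bar\dd\log\rho)^2 .
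\]
For $\rho=1-\ip{\zeta}{\eta}$ the left side is the reproducing kernel of $Z$. For the Siegel function $\rho$ it is the kernel of $\dd(H_1\otimes\C^n)$, with the same normalization. The right side is invariant under the Cayley transform.
\end{proof}

Fix an elementary module $\s K$. For $q\geq2$ put
\[
\s N_q=\{u\in\Pi_q^0\otimes\s K:\ \delta_yu\in\Pi^0_{q-1}\otimes\s K\},
\]
with the graph norm, and let the algebra act by multiplication by functions of $z$.

\begin{claim}\label{nq}
The $\s N_q$ are modules, and $\delta_y$ gives an exact sequence $0\to\s N_d\to\cdots\to\s N_2\to\Omega\s K\to0$.
\end{claim}

\begin{proof}
Let $q\geq1$ and $a\in H_q\otimes\bigwedge^q\C^n\otimes\s K$. Since $q>q/2$, Claim~\ref{euler} applies to $E_y+q$. So $v=\dd(E_y+q)^{-1}a$ lies in $\s N_{q+1}$ with $\|v\|\lesssim\|a\|$, and $\dd\delta_yv=\dd a$. A $\delta_y$-cycle is determined by its exterior derivative. Every cycle $u\in\Pi_q^0\otimes\s K$ has $\dd u=\dd a$, where $a$ is the part of $u$ without $\hat e_0$, and so $u=\delta_yv$. This proves exactness. It also shows that $\Omega\s K$ is the space of cycles in $\Pi_1^0\otimes\s K$, with an equivalent norm.

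Thus $\s N_2$ is a closed submodule of $(\Pi^0_2\otimes\s K)\oplus\Omega\s K$, and for $q>2$ the space $\s N_q$ is a closed submodule of $(\Pi_q^0\oplus\Pi_{q-1}^0)\otimes\s K$. We must show that $\Pi_q^0$ is a module for $q\geq2$. Put $\varpi=\sum e_i\bar e_i$. For $\mu>0$ the kernel
\[
\Xi_\mu=\int_0^\infty t^{\mu-2}\,\dd\bar\dd e^{-t\rho}\,dt=\kappa_\mu\varpi+\kappa_{\mu+1}\,\dd\rho\,\bar\dd\rho
\]
is positive. With an equivalent norm, $\Pi_q^0$ has the kernel $(\kappa_q\varpi+\Xi_q)\varpi^{q-1}$. Its product with $\rho$ is $(q\,\Xi_{q-1}+(q-2)\kappa_{q-1}\varpi)\varpi^{q-1}$, which is positive. Hence $\Pi_q^0$ is a quotient of a free module.
\end{proof}

Let $W_{p,q}$ be the space of $u\in\Pi_{p,q}\otimes\s K$ with $\|u\|_W<\infty$. For $p,q\geq2$, and for $\s H$ elementary or equal to $\s F$, put
\[
\s G_{p,q}(\s H)=\{u\in\s H\otimes W_{p,q}:\ \delta_1u\in\s H\otimes W_{p-1,q}\}.
\]
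This is a double complex, in which the maps leaving the range $p,q\geq2$ are replaced by zero. We write $\s G_k(\s H)$ for its part of total degree $k$. The algebra acts on $\s G_{p,q}(\s F)$ through the variable $x$.

\begin{thm}\label{fourth}
The total complex $\s G_{2d}(\s F)\to\cdots\to\s G_4(\s F)$, followed by $\delta_1\delta_2$, is a projective resolution of $\Omega\Omega\s K$. Its evaluation at an elementary $\s H$ is $\s G_\bullet(\s H)$. All bounds are uniform in $\s H$ and $\s K$.
\end{thm}

\begin{proof}
Let $G=(E_x+\sum e_j\iota_j+\nu)^{-1}$, as in Claim~\ref{smooth}. By that claim,
\[
(u,v)\longmapsto\nu Gu+\delta_1\dd_1Gu+\dd_1Gv
\]
is a bounded map from $\s H\otimes(W_{p,q}\oplus W_{p-1,q})$ to $\s G_{p,q}(\s H)$. By Cartan's formula it sends $(u,\delta_1u)$ to $u$. It acts pointwise in $x$. Hence $\s G_{p,q}(\s F)$ is a retract of a free module, and its evaluation is $\s G_{p,q}(\s H)$.

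By Claim~\ref{nq} and the exactness of $\Omega$, it remains to show that each column $\s G_{\bullet,q}(\s F)$ resolves $\Omega\s N_q$. For this we differentiate in $x$ rather than $z$, so as to obtain a homotopy that anticommutes with $\delta_2$. Put
\[
\dd'=\sum e_j\frac{\partial}{\partial x_j},\qquad E'=\sum(x_j-z_j)\frac{\partial}{\partial x_j},\qquad h=-\dd'(E'+p)^{-1}
\]
on forms of bidegree $(p,q)$ with $p\geq1$. Then $\delta_1hu=u$ whenever $\delta_1u=0$. Also put
\[
v_i=z_i-x_i,\qquad N=\frac{t\tau}{t+\tau}\sum v_iv_i^*,\qquad w=\Bigl(N+\frac12\Bigr)\frac{t+\tau}{t}.
\]
Since $[v_i^*,v_k]=\delta_{ik}(t+\tau)/t\tau$, the operator $N$ is a number operator. It commutes with $E'$, because
\[
[E',v_i]=v_i,\qquad[E',v_i^*]=-(\tau/t)v_i^*,\qquad[E',t]=\tau=-[E',\tau].
\]

\begin{claim}\label{west}
On $H_1\otimes H_\mu$ with $\mu\geq1$, and for $p\geq1$, we have $\|wu\|\leq2\|(E'+p)u\|$.
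\end{claim}

\begin{proof}
Apply \eqref{energy}, with the roles of the two points reversed, in the weights $(1,\mu)$ and $(0,\mu+1)$. On the core, adding the two identities gives
\[
2\re\Bigl\langle(E'+p)u,\frac{t+\tau}{t}u\Bigr\rangle\geq\Bigl\|N^{1/2}\frac{t+\tau}{t}u\Bigr\|^2+\|u\|^2+\Bigl\|\frac\tau tu\Bigr\|^2\geq\Bigl\langle wu,\frac{t+\tau}tu\Bigr\rangle .
\]
Use this on each eigenspace of $N$, and pass to the closure by Claim~\ref{euler}.
\end{proof}

The operator $w$ dominates each of
\begin{equation}\label{list}
1,\qquad\tau/t,\qquad\tau t^{-1/2}v_i,\qquad\tau t^{-1/2}v_i^*,\qquad\tau v_i^*v_k .
\end{equation}
On frame coefficients, $E'$ acts as $E'-(\tau/t)\sum v_i^*N_i$. When the weights are taken into account, the second term is a constant matrix of operators from \eqref{list}. It lowers the number of factors $\hat e_0,\hat e_0'$. A finite Neumann series therefore shows that $w(E'+p)^{-1}$ is bounded on $\s F\otimes\Pi_{p,q}$ for $p,q\geq1$.

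Now $\dd'=\tau\hat e_0-\tau\sum v_i^*e_i$ is also a matrix of operators from \eqref{list}. So $h$ is bounded for $\|\cdot\|$, and hence for $\|\cdot\|_W$. Thus every $\delta_1$-cycle in $\s F\otimes W_{p,q}$, with $p\geq1$, is the boundary of an element of $\s G_{p+1,q}(\s F)$.

Finally, we identify the cycles in $\s F\otimes W_{1,q}$ with $\Omega\s N_q$. Let $q\geq1$, and let $a\in\s F\otimes\Pi_{1,q}\otimes\s K$ have no factor $\hat e_0$. Equivalently, $a\in\s F\otimes\C^n\otimes\Pi_q^0\otimes\s K$. The form
\[
\omega=\delta_1ha=a+\dd'\delta_1(E'+1)^{-1}a
\]
is the unique cycle with $\dd'\omega=\dd'a$. By \eqref{frame}, on forms without $\hat e_0$ the product $\dd'\delta_1$ is again a matrix of operators from \eqref{list}. Hence $\|\omega\|\lesssim\|a\|$.

Conversely, let $\omega=\omega'+\hat e_0\omega_0$ be a cycle in $\s F\otimes\Pi_{1,q}\otimes\s K$. Then $\dd'\omega=\dd'a$ with $a=\omega'+\sum e_iv_i^*\omega_0$. By \eqref{frame}, each frame coefficient $g$ of $\omega_0$ satisfies $(E_x+\nu)g=f_0+\sum A_if_i$, where $\nu$ is large and the $f$'s have norm $\lesssim\|\omega\|$. Claim~\ref{euler} gives $\|A^*g\|\lesssim\|\omega\|$, and so $\|a\|\lesssim\|\omega\|$.

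The correspondence between $a$ and $\omega$ commutes with $\delta_2$. It therefore matches the cycles in $\s F\otimes W_{1,q}$ with the forms $a\in\s F\otimes\C^n\otimes\s N_q$. By Theorem~\ref{omega}, these cycles make up $\Omega\s N_q$.
\end{proof}

Splicing with two sequences from Theorem~\ref{omega}, we obtain a projective resolution of $\s K$ whose term in degree $k\geq4$ is $\s G_k(\s F)$. Since all bounds are uniform, we may take direct sums of these resolutions.

\section{The Koszul complex in high degrees}\label{svan}

In this section $\s H$ and $\s K$ are elementary. The number $3d/2$ comes from the inequality $s\leq2l$ in the next theorem. The module $\s K$ enters it only through the norm.

\begin{thm}\label{key}
Let $l$ and $s$ be integers with $1\leq s\leq2l$. For all sufficiently large $r$, the complex $(\s H\otimes\Pi^s_\bullet\otimes\s K,\delta_x)$, restricted to the forms for which $\|u\|_{(r)}+\|\delta_xu\|_{(r)}$ is finite and given this norm, is strictly exact in degree $l+1$. The constant is independent of $\s H$ and $\s K$.
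\end{thm}

\begin{proof}
Let $Y_m=\s H\otimes H_{s+m}\otimes\bigwedge^m\C^n\otimes\s K$. On $Y_m$ put $M=E_x+m$ and $L=E_y+m$. Then
\[
\delta_x(a+\dd b)=\delta_xa+Mb-\dd\delta_xb,
\]
and similarly for $\delta_y$ and $L$. As maps between the spaces $Y_m$, we have $\delta_x=\sum t^{-1/2}A_i\iota_i$ and $\delta_y^*=\sum t^{1/2}B_i^*e_i$. By \eqref{comm},
\[
X:=\delta_x\delta_y^*+\delta_y^*\delta_x=m+\sum A_iB_i^*\quad\text{on }Y_m .
\]
Also $L$ commutes with $\delta_y$ and $\delta_x^*$, so $L^*$ commutes with $\delta_y^*$, $\delta_x$ and $X$. By Claim~\ref{euler}, on the respective domains in $Y_m$,
\begin{equation}\label{acc}
\begin{aligned}
2\re\ip{Mb}{b}&\geq\|A^*b\|^2+(m-s)\|b\|^2,\\
2\re\ip{L^*b}{b}&\geq\|B^*b\|^2+(m-s)\|b\|^2 .
\end{aligned}
\end{equation}

We first remove the subscript from the norm. Let $\nu=r+l+1$ and
\[
g(E_y)=(E_y+\nu)(E_y+\nu+1)\cdots(E_y+\nu+r-1).
\]
For large $r$, the norm $\|g(E_y)u\|$ is equivalent to $\|u\|_{(r)}$. The operator $E_y$ commutes with $\delta_x-\delta_y$, and $E_y\delta_y=\delta_y(E_y+1)$. Hence conjugation by $g(E_y)$ turns $\delta_x$ into
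\[
\tilde\delta=\delta_x+r\delta_y(E_y+\nu)^{-1}.
\]
We must prove strict exactness for $\tilde\delta$, with the graph norm of $\|\cdot\|$. Put
\[
\phi=r(L+r)^{-1},\qquad \psi=r(L+r-1)^{-1}=\phi(1+\psi/r).
\]
Both have norm at most $2$ for large $r$. In degree $l+1$,
\[
\tilde\delta(a+\dd b)=(\delta_x+\delta_y\phi)a+(M+L\phi)b-\dd(\delta_x+\delta_y\phi)b .
\]
In degree $l+2$ the same formula holds with $\psi$ in place of $\phi$.

Let $V=(\delta_y\phi)^*:Y_m\to Y_{m+1}$, which is bounded. We have $\delta_xV+V\delta_x=X\phi^*$. Define
\begin{align*}
Q&=M+L\phi+X\phi^*+\delta_y\phi V+V\delta_y\phi&&\text{on }Y_l,\\
Q'&=M+L\psi+X\phi^*+\delta_y\psi V+V\delta_y\psi&&\text{on }Y_{l+1}.
\end{align*}
By \eqref{comm} and Claim~\ref{euler}, each of these can be written as $M+\sum A_i\beta_i+\beta_0$, and also as $M+\sum\beta_i'A_i+\beta_0'$, with bounded $\beta$'s. The bounds $O(\nu^{-1/2})$ in Claim~\ref{euler} show that, after a large constant is added, each maps the domain of $M$ onto the whole space and is injective on the whole space. So the maximal domains of $Q$ and $Q'$ equal that of $M$.

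Let $b\in Y_l$ be in this domain, and put $w=\phi^*b$, so that $L^*w=r(b-w)$. Then
\begin{gather*}
2\re\ip{L\phi b}{b}=2\re\ip{L^*w}{w}+2r\|b-w\|^2,\\
2\re\ip{Xw}{b}=2\re\ip{B^*w}{A^*b}+l\bigl(\|b\|^2+\|w\|^2-\|b-w\|^2\bigr).
\end{gather*}
Combining these with \eqref{acc}, we obtain
\begin{multline}\label{sos}
2\re\ip{Qb}{b}\geq\|A^*b+B^*w\|^2+(2l-s)\bigl(\|b\|^2+\|w\|^2\bigr)\\
+(2r-l)\|b-w\|^2+2\|Vb\|^2+2\|\delta_y\phi b\|^2 .
\end{multline}

The same computation applies to $Q'$, with $l+1$ in place of $l$. The last two terms of $Q'$ have nonnegative real part, since $\|\psi/r\|\leq1$. Moreover $L\psi-L\phi=(1-\phi)\psi$. For $c\in Y_{l+1}$ in the domain of $M$ and large $r$, it follows that
\[
2\re\ip{Q'c}{c}\geq2\|c\|^2+(2r-l-1)\|c-\phi^*c\|^2-4\|c\|\|c-\phi^*c\|\geq\|c\|^2 .
\]
Hence $Q'$ is invertible. We now fix $r$. The next claim is immediate from \eqref{sos} if $s<2l$, but we also need the case $s=2l$.

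\begin{claim}\label{border}
For $b\in Y_l$ we have $\|b\|\lesssim\|Qb\|+\|(\delta_x+\delta_y\phi)b\|$.
\end{claim}

\begin{proof}
Otherwise there is a sequence of unit vectors $b$, for varying $\s H$ and $\s K$, along which the right side tends to $0$. By \eqref{sos}, the vectors $b-w$, $Vb$ and $\delta_y\phi b$ tend to $0$. Hence so do $L^*w$ and $\delta_xb$. Therefore
\begin{equation}\label{xw}
Xw=\delta_x\eta+\eta',\qquad\text{where }\eta=Vb\to0,\quad\eta'=V\delta_xb\to0 .
\end{equation}
Let $R=\lambda(M+\lambda)^{-1}$, with $\lambda$ large and fixed. By \eqref{comm} and Claim~\ref{euler}, the operators $B^{*\alpha}\phi^{*s}$ and $R^sA^\alpha$ are bounded for multi-indices with $|\alpha|\leq s$. If $|\alpha|=s$, then
\[
(L^*+s/2)B^{*\alpha}\phi^{*s}w=B^{*\alpha}\phi^{*s}L^*w\to0 .
\]
By \eqref{acc}, $L^*+s/2$ has a bounded inverse. So $B^{*\alpha}\phi^{*s}w\to0$.

The relations $[B_i^*,A_k]=\delta_{ik}$ give the normal ordering identity
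\[
\sum_{|\alpha|=s}\frac{s!}{\alpha!}A^\alpha B^{*\alpha}=\prod_{k=0}^{s-1}(X-l-k)=c_0+f(X)X,
\]
where $c_0\neq0$ and $f$ is a polynomial of degree $s-1$. Apply it to $\phi^{*s}w$, and multiply by $R^s$. The left side tends to $0$. The operators $R^sf(X)\phi^{*s}$ and $R^sf(X)\delta_x\phi^{*s}$ are bounded, as normal ordering shows. So by \eqref{xw} the term with $f(X)X$ also tends to $0$. Thus $R^s\phi^{*s}w\to0$. Since $\phi^*b-b\to0$, we get $R^sb\to0$.

On the other hand, $Mb=-L\phi b-\delta_x\eta+o(1)$. Here $\|L\phi\|\leq3r$, and $R\delta_x$ is bounded. As $b-Rb=\lambda^{-1}RMb$, it follows that $\limsup\|b-R^sb\|\leq12sr/\lambda$ when $\lambda$ is large. For $\lambda>12sr$ this is a contradiction.
\end{proof}

Now let $u=a+\dd b$ have degree $l+1$, with $u$ and $\tilde\delta u$ of finite norm. Put $c=Q'^{-1}(a-Vb)$ and $v=Vc+\dd c$. Then $v$ and $\tilde\delta v$ have finite norm. If $\tilde\delta v=a_1+\dd b_1$, then $a_1-Vb_1=Q'c$. Hence $u'=u-\tilde\delta v$ has the form $Vb'+\dd b'$. Writing $\tilde\delta u=\tilde\delta u'=a_2+\dd b_2$, we find
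\[
(\delta_x+\delta_y\phi)b'=-b_2,\qquad Qb'=a_2-Vb_2 .
\]
Claim~\ref{border} gives $\|u'\|\lesssim\|\tilde\delta u\|$.
\end{proof}

\begin{cor}\label{total}
Let $k=\lceil3d/2\rceil+1$. Every $u\in\s G_k(\s H)$ can be written as $\delta v+u'$ with $\|u'\|\lesssim\|\delta u\|$. If $d\geq3$, then also $\|u'\|_{\s G}\lesssim\|\delta u\|_{\s G}$.
\end{cor}

\begin{proof}
Fix a large $r$. In total degrees $k-1$, $k$ and $k+1$, give the forms of bidegree $(p,q)$ the norm $\|u\|_{(r+q)}+\|\delta_1u\|_{(r+q)}$. By \eqref{dom}, this defines a complex $\s T$ with bounded differential $\delta$.

Filter $\s T$ by $q$, and then by the presence of the factor $\hat e_0'$. In \eqref{frame}, the terms that remove $\hat e_0'$ are bounded for all the norms $\|\cdot\|_{(r+q)}$. So the graded pieces are finite multiples of the complexes in Theorem~\ref{key}, with $s=q-1$ or $s=q$. Total degree $k$ corresponds to $l=k-q-1$, and it occurs only for $k-d\leq q\leq d$. Since $3q\leq3d\leq2k-2$, we have $1\leq s\leq q\leq2l$. Hence $\s T$ is strictly exact in degree $k$.

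Take $S$ and $\sigma$ from Claim~\ref{smooth}, with $r+d$ in place of $r$. Then $Su=\delta v_0+u_0$, where
\[
\|u_0\|_{\s G}\lesssim\|u_0\|_{\s T}\lesssim\|S\delta u\|_{\s T}\lesssim\|\delta u\|.
\]
Put $v=v_0+\sigma u$ and $u'=u_0+\sigma\delta u$.
\end{proof}

\section{The length of free resolutions}\label{slen}

\begin{thm}\label{upper}
For $d\geq2$, every module $\s H$ has $\pd\s H\leq\lceil3d/2\rceil$.
\end{thm}

\begin{proof}
Let $k=\lceil3d/2\rceil+1$, and resolve $\s U$ by the direct sum of the resolutions from Section~\ref{sres}. By Corollary~\ref{univ}, it suffices to show that the $k$th map satisfies the hypothesis of Theorem~\ref{reg}. If $d\geq3$, then $k-1\geq d+2$, so all bidegrees of total degree $k-1$ have $p,q\geq2$. The $k$th map is then $\delta$, and Corollary~\ref{total} gives what we need.

Let $d=2$. Then $k=4$, and the $k$th map is the inclusion of $\s G_{2,2}(\s F)\cong\Omega\s M$ in $\s F\otimes\s D$, where $\s M=\Omega\s K$ and $\s D$ is its defect space. We show that its evaluation at an elementary $\s H$ is uniformly bounded below.

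In the proof of Theorem~\ref{omega}, the defect norm of $\omega$ is the form of signature $(2,1)$ applied to the covector $(\omega,-\zeta\omega)=(\omega,-T\omega)$. The Cayley transform is a linear change of homogeneous coordinates, whose scalar factor $1+\zeta_1$ is absorbed in the identification $\s F\cong H_1$. It turns this form into $\|\omega_1\|^2-2\re\ip{\omega_0}{x_0\omega_0+x_1\omega_1}$. When $x$ is the tuple of $\s H$, this equals $\|J_x\omega\|^2$, where
\[
J_x\omega=(\omega_1-x_1^*\omega_0,\ \Delta_x\omega_0).
\]
Likewise the norm of $\s M$ is $\|J_y\,\cdot\,\|_1$. So the image of $u=f\,e_0e_1e_0'e_1'\in\s G_{2,2}(\s H)$ has norm
\[
[u]=\|J_xJ_y\delta_1\delta_2u\|_1 .
\]
We identify top degree forms with their coefficients, and write $A=A_1$ and $B=B_1$. By \eqref{frame} and \eqref{dom},
\[
\|u\|_{\s G}\asymp\|f\|_5+\|E_xf\|_5+\|E_yf\|_5+\|E_yE_xf\|_5 .
\]

For $g$ in the core, $tJ_x\delta_xg=((E_x+2)g-A^*Ag,\,-t^{1/2}\Delta_xAg)$. Expand the norm, and apply \eqref{energy} to $Ag$. This gives
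\begin{equation}\label{two}
\|J_x\delta_xg\|_{s+1}^2=\|(E_x+2)g\|_{s+3}^2+s\|Ag\|_{s+3}^2,
\end{equation}
and the identity extends to the domain of $E_x$. Taking $s=0$, we find $[u]=\|(E_x+2)J_y\delta_2f\|_3$. Since $2>3/2$, Claim~\ref{euler} gives $\|J_y\delta_2f\|_3\lesssim[u]$. Now \eqref{two}, for $y$ and with $s=2$, gives $\|(E_y+2)f\|_5+\|Bf\|_5\lesssim[u]$. By symmetry the same holds for $x$. Thus $\|\delta u\|\lesssim[u]$. There are no forms of degree $5$, so Corollary~\ref{total} gives $\|f\|_5\lesssim[u]$.

It remains to bound the second order term. We have $\delta_2(E_x+2)f=(E_x+2)\delta_2f-\delta_{12}f$, so \eqref{two} gives
\[
\|(E_y+2)(E_x+2)f\|_5\leq[u]+\|J_y\delta_{12}f\|_3 .
\]
Here $tJ_y\delta_{12}f=((E_x+2)f-B^*Af,\,-t^{1/2}\Delta_yAf)$. By \eqref{energy} and \eqref{comm},
\[
\|B^*Af\|_5^2+\|t^{1/2}\Delta_yAf\|_5^2\leq2\|(E_y+3)Af\|_5\|Af\|_5\lesssim\|u\|_{\s G}\,[u].
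\]
Altogether $\|u\|_{\s G}\lesssim[u]+\|u\|_{\s G}^{1/2}[u]^{1/2}$, and so $\|u\|_{\s G}\lesssim[u]$.
\end{proof}

The extremal modules come from the dual of the Hardy space of a ball of half the dimension.

\begin{thm}\label{lower}
For $d\geq2$, there is a countable direct sum of finite dimensional pure contractive modules whose projective dimension is at least $\lceil3d/2\rceil$.
\end{thm}

\begin{proof}
First let $d\geq3$. Put $m=\lceil d/2\rceil\geq2$ and $k=d+m=\lceil3d/2\rceil$. Let $U_m=U\cap\{z_m=\cdots=z_n=0\}$. Let $\s V$ be the linear span of vectors $\xi_\lambda$, for $\lambda\in U_m$, with
\[
\ip{\xi_\lambda}{\xi_{\lambda'}}=\rho(\lambda,\lambda')^{-m},\qquad x_j\xi_\lambda=\lambda_j\xi_\lambda .
\]
In ball coordinates, $\s V$ is the conjugate of the span of the Szeg\H{o} kernels in the Hardy space of the ball in $\C^m$, and the action is by the adjoints of the coordinate multipliers. Those multipliers form an isometric column, so $\s V$ is contractive. Choose a dense sequence in $U_m$, and let $\s H_a$ be the span of the first $a$ corresponding vectors. Each $\s H_a$ is elementary.

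Suppose that $\pd\bigoplus_a\s H_a<k$. Then the resolution from Section~\ref{sres} has a contracting homotopy in degree $k\geq5$. Evaluating it, we see that for $\s H=\s K=\s H_a$ the complex $\s G_\bullet(\s H)$ is strictly exact in degree $k$, uniformly in $a$. All bidegrees of total degree $k$ or $k+1$ have $p,q\geq2$.

For $i\geq m$, replace $e_i,e_i'$ by $e_i^\pm=e_i\pm e_i'$. Since $x_i=y_i=0$, we have $\delta e_i^-=0$ and $\delta e_i^+=2z_i$. Put
\[
\Theta=e_0e_0'\cdots e_{m-1}e_{m-1}'\,e_m^-\cdots e_n^-,\qquad\mu=d+m+1 .
\]
For a form $u$ of degree $k$, let $\res u$ be the restriction to $U_m$ of its $\Theta$-coefficient. The map $\res$ is bounded into the space of weight $\mu$ on $U_m$, and it vanishes on all boundaries. Write $u=Su+\delta\sigma u+\sigma\delta u$ as in Claim~\ref{smooth}, and apply strict exactness to $Su$. This gives
\begin{equation}\label{false}
\|\res u\|_\mu\lesssim\|\delta u\|
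\end{equation}
whenever $u$ and $\delta u$ have finite norm.

For $0<\varepsilon<1$ and a large fixed $b$, let $z^\varepsilon=(z_0-\varepsilon,z_1,\ldots,z_{m-1},0,\ldots,0)$ and
\[
f(z)=(1-z_0)^{-b}\,\xi_{z^\varepsilon}\otimes\xi_{z^\varepsilon},\qquad u=f\,\Theta .
\]
We claim that \eqref{false} holds for this $u$. Let $\s V'$ be the completion of $\s V$ in the graph norm of $x_0,\ldots,x_n$. The function $f$ is holomorphic with values in $\s V'\otimes\s V'$. It extends past the boundary and decays rapidly at infinity, so the weighted norms of $f$, of $z_jf$, and of their first derivatives that occur in $\|u\|$ and $\|\delta u\|$ are finite. The orthogonal projections $P_a$ of $\s V'$ onto $\s H_a$ tend strongly to $1$, and $P_a\otimes P_a$ commutes with all operators in $z$. Apply \eqref{false} to $(P_a\otimes P_a)u$, and let $a\to\infty$.

Now $\delta u=\varepsilon(\iota_0+\iota_0')u$. The change of frame affects neither $u$ nor $\delta u$, because they contain $e_ie_i'$ for $1\leq i<m$ and $z_i^*f=0$ for $i\geq m$. So \eqref{false} reads $\|f\|_\mu\lesssim\varepsilon\|f\|_{\mu-2}$.

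For $\nu>m$, the norm of weight $\nu$ on $U_m$ is a multiple of the $L^2$ norm for the density $\rho(z,z)^{\nu-m-1}$. Also $\|\xi_{z^\varepsilon}\|^2=(\rho(z,z)+2\varepsilon)^{-m}$. Integrating over the level sets of $\rho$, we get
\[
\|f\|_\mu^2\gtrsim\int_\varepsilon^1\rho^{d-2m}\,d\rho,\qquad
\varepsilon^2\|f\|^2_{\mu-2}\lesssim\varepsilon^2\int_0^\infty\frac{\rho^{d-2}\,d\rho}{(\rho+\varepsilon)^{2m}}\lesssim\varepsilon^{d-2m+1}.
\]
For even $d$ these bounds are of order $1$ and $\varepsilon$. For odd $d$ they are of order $\log(1/\varepsilon)$ and $1$. In both cases we reach a contradiction as $\varepsilon\to0$.

Now let $d=2$. Put $\s M=\overline{\zeta_2\s F}$, let $\s L=\s F/\s M$ be the Hardy space of the disc, and let $\s K_a=\s L/\zeta_1^a\s L$. Take a free resolution \eqref{res} of $\s L$ with $\s C_0=\C$ and $\ran\Phi_1=\s M$. The mapping cone of $\zeta_1^a$ on this resolution resolves $\s K_a$, uniformly in $a$.

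Suppose that $\pd\bigoplus_a\s K_a\leq2$. Then the third maps of these cones have uniformly bounded regular inverses. Evaluation at $\s K_a$ annihilates $\zeta_1^a$ and makes the cone a direct sum. Hence the maps $(\Phi_2)_{\s K_a}$ have uniformly closed range.

The map $\Phi_1$ induces a surjection $\pi:\s L\otimes\s C_1\to\s M/\overline{\zeta_2\s M}$, whose kernel is the closure of $\ran(\Phi_2)_{\s L}$. In the target, $\|\zeta_1^a\zeta_2\|^2=1/(a+1)$, and multiplication by $\zeta_1$ is injective. Choose $\xi$ with $\pi\xi=\zeta_2$. Then $\zeta_1^a\xi=(\Phi_2)_{\s L}\eta+\gamma$ with $\|\gamma\|\lesssim a^{-1/2}$.

Modulo $\zeta_1^a$, the vector $\gamma$ lies in $\ran(\Phi_2)_{\s K_a}$. So $\gamma=(\Phi_2)_{\s L}\eta'+\zeta_1^a\xi'$ with $\|\eta'\|\lesssim\|\gamma\|$. Since $\zeta_1$ is isometric on $\s L$, also $\|\xi'\|\lesssim\|\gamma\|$. Applying $\pi$ gives $\zeta_1^a\pi(\xi-\xi')=0$. Hence $\zeta_2=\pi\xi'$ has norm $O(a^{-1/2})$ for every $a$, which is absurd.
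\end{proof}

Theorems~\ref{upper} and~\ref{lower}, together with the passage from projective to free resolutions in Section~\ref{sproj}, prove Theorem~\ref{main}.

\end{document}
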